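# INFINITELY MANY NODAL DOMAINS FOR A COMBINATION OF THE FIRST TWO EIGENFUNCTIONS IN A SMOOTH CONVEX PLANAR DOMAIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear combinations of Dirichlet or Neumann eigenfunctions of the Laplacian in a bounded planar domain. For each of the two boundary conditions we construct a smooth convex domain with positive boundary curvature in which a combination of the first two eigenfunctions has infinitely many nodal domains. We also prove that every smooth planar domain acquires a finite combination with infinitely many nodal domains after an arbitrarily small smooth deformation. Consequently, for a generic domain the nodal count of combinations exceeds any prescribed rate of growth along a subsequence. This answers, for smooth planar domains, two questions of Bérard, Charron and Helffer.

## Introduction

By Courant's theorem, the $n$-th eigenfunction of the Laplacian has at most $n$ nodal domains. A footnote in the book of Courant and Hilbert [7, p. 454] claims the same bound for every linear combination of the first $n$ eigenfunctions. This claim is known as the Courant–Herrmann conjecture, or the extended Courant property. It holds on an interval by a theorem of Sturm and is false in general; its history, including the contributions of Arnold and Viro, is described in [2].

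For planar domains with the Dirichlet condition, Gladwell and Zhu [8] found numerically combinations of the first two eigenfunctions with up to five nodal domains, and conjectured that any number can occur. Bérard and Helffer [2] obtained three nodal domains in the equilateral triangle, for both boundary conditions. They also obtained arbitrarily many in domains with cracks carrying the Neumann condition. In [3] they constructed smooth strictly convex domains in which a combination of the first two Neumann eigenfunctions has three nodal domains. Combinations with infinitely many nodal domains were found for specially chosen Riemannian metrics, by Buhovsky, Logunov and Sodin [5] on the torus and by Bérard, Charron and Helffer [4] on the torus and the sphere. On the other hand, a Courant-type bound does hold if one ignores the nodal domains on which the function is small [6].

Bérard, Charron and Helffer [4, Questions 1.3(1), (2)] asked whether the nodal count of combinations of the first $n$ eigenfunctions obeys any bound at all:

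1. For a fixed domain or surface, is it bounded in terms of $n$ and geometric invariants?
2. For convex planar domains, is it bounded in terms of $n$ alone?

The examples just mentioned answer the first question for the torus and the sphere. They use the freedom to change the metric, which is not available for a Euclidean domain. The second question was answered negatively in [4] for the Neumann condition and $n\ge6$, by means of regular polygons with many sides. To our knowledge, the first question has remained open for smooth planar domains, and the second for the Dirichlet condition.

We show that both answers are negative for both boundary conditions, already for $n=2$ and for a single smooth strictly convex domain. We then show that domains admitting a combination with infinitely many nodal domains are dense in the $C^\infty$ topology.

The proofs use a conformal deformation concentrated near one boundary point. It creates an explicit boundary layer whose amplitude is proportional to the eigenvalue. The layer therefore survives in a combination of eigenfunctions whose boundary data cancel, and it determines the sign of that combination. The construction for $n=2$ starts from a thin circular sector. Domains close to such a sector were used earlier by Miyamoto [10] to produce any finite number of boundary maxima of the second Neumann eigenfunction.

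## 1. Setting of the problem and statement of the results

We identify $\mathbb R^2$ with $\mathbb C$ and write $z=x+iy$. A domain is a bounded connected open set, and it is called smooth if its boundary is of class $C^\infty$. In a Lipschitz domain $\Omega$ we consider the equation
$$-\Delta u=\lambda u \tag{1.1}$$
with the Dirichlet or the Neumann condition. To treat the two cases together, we use the following notation, in which $\nu$ is the inward unit normal.

| Condition | $\sigma$ | $V$ | $BF$ |
|---|---|---|---|
| Dirichlet | $1$ | $H^1_0(\Omega)$ | $\partial F/\partial\nu$ on $\partial\Omega$ |
| Neumann | $0$ | $H^1(\Omega)$ | $F$ on $\partial\Omega$ |

Let $\lambda_1<\lambda_2\le\lambda_3\le\dots$ be the eigenvalues and $u_1,u_2,\dots$ real orthonormal eigenfunctions, with $u_1>0$. Let $E_n(\Omega)$ be the real span of the eigenfunctions with eigenvalues at most $\lambda_n$. The nodal domains of a function $F$ are the components of $\{z\in\Omega:F(z)\neq0\}$. We denote by $N_n(\Omega)$ the supremum of their number over $F\in E_n(\Omega)$.

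In each statement below, one of the two boundary conditions is fixed in advance.

**Theorem 1.1.** *There exist a smooth convex domain $\Omega$ with positive boundary curvature and a number $c$ such that $\lambda_2(\Omega)$ is simple and $u_2-cu_1$ has infinitely many nodal domains. Moreover, for every $M$ there is a convex domain $\Omega'$ with real-analytic boundary of positive curvature such that $N_2(\Omega')\ge M$.*

The index $2$ is the smallest possible. The regularity in the first assertion cannot be raised to analyticity. Indeed, eigenfunctions continue analytically across an analytic boundary, and a relatively compact semianalytic set has finitely many components.

For the Dirichlet condition, Theorem 1.1 gives the unboundedness predicted in [8], within the class of convex domains; we do not prescribe the exact number of nodal domains. For the Neumann condition, it says that a single level set of $u_2$ cuts $\Omega$ into infinitely many parts. The product $\Omega\times(0,a)^{d-2}$ with small $a$ is a convex example in every dimension $d\ge3$.

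If more eigenfunctions are allowed, the same behaviour occurs near every smooth domain.

**Theorem 1.2.** *Let $\Omega$ be a smooth domain, $k\in\mathbb N$ and $\varepsilon>0$. There exist a smooth embedding $\Psi:\overline\Omega\to\mathbb C$, holomorphic in $\Omega$, and an index $n$ such that*
$$\|\Psi-\mathrm{id}\|_{C^k(\overline\Omega)}<\varepsilon$$
*and some function in $E_n(\Psi(\Omega))$ has infinitely many nodal domains. If $\Omega$ is a disc, one can take $n=6$ for all $k$ and $\varepsilon$.*

As reported in [2, 3], Arnold asserted that the extended Courant property fails for a generic metric on the two-sphere. For planar domains we prove that any substitute for the bound $n$ fails generically. Let $\mathcal E(\Omega)$ be the set of smooth embeddings of $\overline\Omega$ into $\mathbb R^2$, with the $C^\infty$ topology. It is open in a Fréchet space, so it is a Baire space.

**Theorem 1.3.** *Let $\Omega$ be a smooth domain and $(A_n)$ any sequence of positive integers. For a residual set of $\iota\in\mathcal E(\Omega)$, the inequality $N_n(\iota(\Omega))>A_n$ holds for infinitely many $n$.*

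We use without comment the $L^p$ and Schauder estimates up to the boundary for the Dirichlet and Neumann problems [1]. We also use the following standard continuity properties; see, for example, [9, Chapter 2].

**(C1)** If $\Omega$ is smooth and $\lambda_n<\lambda_{n+1}$, this gap persists under $C^1$-small deformations. The space $E_n$, pulled back to $\overline\Omega$, depends continuously on the deformation in the $C^\infty$ topology.

**(C2)** If convex domains converge to a convex domain in the Hausdorff metric, their eigenvalues converge. For a simple limiting eigenvalue, the normalized eigenfunctions, extended by zero and taken with suitable signs, converge in $L^2(\mathbb R^2)$. If, in addition, the boundaries converge in $C^k$ near some point, $k\ge3$, then by local Schauder estimates these eigenfunctions converge there in $C^{k-1}$ up to the boundary.

## 2. Asymptotics of eigenfunctions under a concentrated deformation

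In this section we first construct the boundary layer formally and then justify it.

Let $\Omega$ be a Lipschitz domain with $\lambda_n<\lambda_{n+1}$. Suppose that near the origin
$$\Omega=\{y>h(x)\},\qquad h\in C^\infty,\qquad h(0)=h'(0)=0 .$$
Functions on this part of the boundary are regarded as functions of $x$.

Let $\mathcal P$ be the set of finite complex linear combinations of the functions $(\zeta+i)^{-j}$, $j\ge3$, where $\zeta=\xi+i\eta$. Fix $P\in\mathcal P$ and an integer $m\ge4$. For small $\delta>0$ put
$$\Phi(z)=z+\psi(z)+r(z),\qquad \psi(z)=\delta^{m-1}P'(z/\delta). \tag{2.1}$$
Here $r$ is holomorphic in a neighbourhood of $\overline\Omega$ independent of $\delta$, and $|r|\le C\delta^{m+1}$ there. This term is needed only in the proof of Theorem 1.1. All constants are independent of $\delta$.

On $\overline\Omega$ we have $|z+i\delta|\ge c(|z|+\delta)$ for small $\delta$. Hence
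$$|\psi^{(k)}(z)|\le C_k\,\delta^{m-1-k}\,(1+|z|/\delta)^{-4},\qquad z\in\overline\Omega . \tag{2.2}$$
In particular, $\Phi\to\mathrm{id}$ in $C^{m-2}(\overline\Omega)$, and $\Phi$ is an embedding of $\overline\Omega$ for small $\delta$.

Composition with $\Phi$ turns problem (1.1) in $\Phi(\Omega)$ into the problem
$$-\Delta\tilde u=\tilde\lambda\rho\,\tilde u\quad\text{in }\Omega,\qquad \rho=|\Phi'|^2=1+q, \tag{2.3}$$
with the same boundary condition. We denote its eigenvalues by $\tilde\lambda_j$ and its eigenfunctions by $\tilde u_j$, orthonormal for the product $(f,g)_\rho=\int_\Omega\rho fg$. Since $q\to0$ uniformly, the minimax principle gives $\tilde\lambda_j\to\lambda_j$. Thus $\tilde\lambda_n<\tilde\lambda_{n+1}$ for small $\delta$. Let $\widetilde E_n$ be the span of $\tilde u_1,\dots,\tilde u_n$.

Let $u$ be an eigenfunction of (1.1) with eigenvalue $\lambda$, and put $b=Bu(0)$. As $\delta\to0$,
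$$\delta^{2-m}q(\delta\zeta)\to2\operatorname{Re}P''(\zeta),\qquad \delta^{-\sigma}u(\delta\zeta)\to b\,\eta^\sigma, \tag{2.4}$$
on bounded sets and with all derivatives. Here and below, convergence on the domains $\delta^{-1}\Omega$ is understood after the change $\eta\mapsto\eta-h(\delta\xi)/\delta$. This change flattens the boundary and tends to the identity locally in $C^\infty$.

Substituting $u(z)+\delta^{m+\sigma}\lambda b\,w(z/\delta)$ into (2.3) and keeping the leading terms, we obtain the problem
$$-\Delta w=2\eta^\sigma\operatorname{Re}P''\quad(\eta>0),\qquad \partial_\eta^{1-\sigma}w=0\quad(\eta=0). \tag{2.5}$$
Put $Y=\operatorname{Re}P+\eta\operatorname{Im}P'$. The Cauchy–Riemann equations give
$$\partial_\eta Y=\eta\operatorname{Re}P'',\qquad \Delta Y=2\operatorname{Re}P'',\qquad \Delta(\eta Y)=4\eta\operatorname{Re}P''.$$
Therefore (2.5) has the solution
$$w=-(\eta/2)^\sigma\,Y,\qquad Bw(\xi)=-2^{-\sigma}\operatorname{Re}P(\xi), \tag{2.6}$$
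and $\nabla w$ is square integrable over the half-plane.

The justification rests on the following estimate.

**Lemma 2.1.** *For each eigenfunction $u$ of (1.1),*
$$\Big|\int_\Omega q\,u\,\varphi\Big|\le C\delta^{m+\sigma}\|\varphi\|_{H^1(\Omega)},\qquad \varphi\in V.$$

**Proof.** Let $U$ be a small fixed neighbourhood of the origin. In $\Omega\cap U$ the function $u$ is smooth up to the boundary, and
$$|u|+|\partial_xu|\le C|z|^\sigma .$$
In $\Omega\setminus U$, estimate (2.2) gives $|\psi|+|\psi'|\le C\delta^{m+2}$.

Write $q=2\partial_x\operatorname{Re}\psi+q_1$, where $|q_1|\le|\psi'|^2+C\delta^{m+1}$. By (2.2), the $L^2$-norm of $|\psi'|^2$ is $O(\delta^{2m-3})$. Since $m\ge4$, it follows that $\|q_1u\|_{L^2}\le C\delta^{m+1}$.

In the remaining term we integrate by parts:
$$\int_\Omega(\partial_x\operatorname{Re}\psi)\,u\varphi=-\int_\Omega\operatorname{Re}\psi\,(u\,\partial_x\varphi+\varphi\,\partial_xu)-\int_{\partial\Omega}\nu_x\operatorname{Re}\psi\;u\varphi .$$
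By (2.2), $\||z|^\sigma\psi\|_{L^2}\le C\delta^{m+\sigma}$. Together with the bounds in $\Omega\cap U$ and $\Omega\setminus U$, this gives the required estimate for the first integral on the right.

The boundary integral vanishes in the Dirichlet case. In the Neumann case we use that $|\nu_x|\le C|z|$ almost everywhere on $\partial\Omega$, so that $|\nu_x\psi|\le C\delta^m$, and apply the trace theorem. ∎

**Lemma 2.2.** *Let $F\in E_n(\Omega)$. There are functions $f_\delta\in\widetilde E_n$ with the following properties as $\delta\to0$.*

1. *On bounded intervals and with all derivatives in $\xi$,*
$$\delta^{-m}\big(Bf_\delta-BF\big)(\delta\xi)\to2^{-\sigma}\,(B\Delta F)(0)\,\operatorname{Re}P(\xi). \tag{2.7}$$
2. *$B(\rho^{-1}\Delta f_\delta)(0)\to(B\Delta F)(0)$.*
3. *$f_\delta\to F$ in $H^1(\Omega)$, and also in $C^1(\overline\Omega)$ if $\Omega$ is smooth.*

*Suppose that $r=0$ and that $P$ ranges over a compact subset of a finite-dimensional subspace of $\mathcal P$. Then these limits are uniform in $P$. Moreover, for fixed small $\delta$, each derivative of $Bf_\delta$ at the origin depends continuously on $P$.*

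**Proof.** By linearity we may assume that $F=u$ is an eigenfunction with eigenvalue $\lambda\le\lambda_n$. Let $v$ be the projection of $u$ onto $\widetilde E_n$, orthogonal with respect to $(\cdot,\cdot)_\rho$. For $\varphi\in V$ we have
$$\int_\Omega\nabla u\cdot\nabla\varphi-\lambda(u,\varphi)_\rho=-\lambda\int_\Omega qu\varphi. \tag{2.8}$$

First take $\varphi=u-v$. This function is orthogonal to $\widetilde E_n$ for both forms on the left of (2.8). The left side therefore equals $\|\nabla\varphi\|^2_{L^2}-\lambda(\varphi,\varphi)_\rho$. It is at least $c\|\varphi\|_{H^1}^2$, because $\tilde\lambda_{n+1}\to\lambda_{n+1}>\lambda$. Lemma 2.1 gives
$$\|v-u\|_{H^1(\Omega)}\le C\delta^{m+\sigma}. \tag{2.9}$$

Next take $\varphi=\tilde u_j$ with $j\le n$. By Lemma 2.1, the numbers $e_j=(\tilde\lambda_j-\lambda)(u,\tilde u_j)_\rho$ are $O(\delta^{m+\sigma})$. Setting $e=\sum_{j\le n}e_j\tilde u_j$, we have
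$$-\Delta v=\rho(\lambda v+e),\qquad -\Delta(v-u)=\lambda qu+\lambda\rho(v-u)+\rho e. \tag{2.10}$$
The right side of the second equation tends to zero in $L^4(\Omega)$. If $\Omega$ is smooth, it follows that $v\to u$ in $W^{2,4}(\Omega)$, and hence in $C^1(\overline\Omega)$.

We now pass to the variable $\zeta=z/\delta$. The coefficient $\rho(\delta\zeta)$ is bounded on bounded sets, together with all its derivatives. The functions $\tilde u_j(\delta\zeta)$ have $L^2$-norms $O(\delta^{-1})$. By local elliptic estimates, they and all their derivatives are $O(\delta^{-1})$ on bounded sets. In the same sense, therefore,
$$e(\delta\zeta)=O(\delta^{m+\sigma-1}). \tag{2.11}$$

Put $W(\zeta)=\delta^{-m-\sigma}(v-u)(\delta\zeta)$. The Dirichlet integral is scale invariant in the plane, so (2.9) yields
$$\|\nabla W\|_{L^2(\delta^{-1}\Omega)}\le C,\qquad \|W\|_{L^2(\delta^{-1}\Omega)}\le C\delta^{-1}. \tag{2.12}$$
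In the Dirichlet case let $\kappa=0$. In the Neumann case let $\kappa$ be the mean of $W$ over $\delta^{-1}\Omega\cap\{|\zeta|<1\}$, so that $\kappa=O(\delta^{-1})$. By the Poincaré inequality, $Z=W-\kappa$ is bounded in $H^1$ on each bounded set. It satisfies the homogeneous boundary condition. By (2.4), (2.10) and (2.11),
$$-\Delta Z-\delta^2\lambda\rho(\delta\zeta)Z=2\lambda b\,\eta^\sigma\operatorname{Re}P''+o(1),$$
where $o(1)$ holds on bounded sets with all derivatives. Local elliptic estimates now bound $Z$ in every $C^k$ on bounded sets, up to the boundary.

Consider any subsequential limit of $Z$. By (2.5) and (2.12), it differs from $\lambda bw$ by a harmonic function in the half-plane that has a square integrable gradient and satisfies the homogeneous boundary condition. Odd or even reflection extends this function to an entire harmonic function with square integrable gradient. It is therefore constant. Consequently,
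$$W-W(0)+\lambda b\,w(0)\to\lambda b\,w \tag{2.13}$$
on bounded sets with all derivatives.

Define
$$f_\delta=v+\delta^{m+\sigma}\big(\lambda b\,w(0)-W(0)\big).$$
In the Dirichlet case the added constant is zero. In the Neumann case it is $O(\delta^{m-1})$, and constants belong to $\widetilde E_n$. Thus $f_\delta\in\widetilde E_n$, and item 3 holds.

Item 1 follows from (2.13) and (2.6), since $(B\Delta u)(0)=-\lambda b$. For item 2, note that $\rho^{-1}\Delta f_\delta=-\lambda v-e$. The bounds obtained above give $Bv(0)=b+O(\delta^{m-1})$ and $Be(0)=O(\delta^{m-1})$.

The same argument applies when $P$ varies with $\delta$ along a convergent sequence in a finite-dimensional space. This proves the uniformity. Finally, for fixed $\delta$ the weight $\rho$ depends continuously on $P$, and $\tilde\lambda_n<\tilde\lambda_{n+1}$. Hence $v$ depends continuously on $P$, in $C^\infty$ near the origin by elliptic regularity, and so does $f_\delta$. ∎

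## 3. Accumulation of sign changes at a boundary point

In this section all domains are smooth. We first reduce the counting of nodal domains to the counting of sign changes of $BF$.

**Lemma 3.1.** *Let $F\in E_n(\Omega)$. Suppose that $BF$ takes nonzero values of alternating sign at points $p_1,\dots,p_{2k}$, which lie in this order on one component of $\partial\Omega$. Then $F$ has at least $k+1$ nodal domains.*

**Proof.** In a connected one-sided neighbourhood of $p_j$, the function $F$ has the sign of $BF(p_j)$. This neighbourhood lies in a nodal domain $D_j$, and $D_j\neq D_{j+1}$. By the Jordan curve theorem, two disjoint arcs in $\Omega$ cannot join interlacing pairs of points of one boundary curve. So the sequence $D_1,\dots,D_{2k}$ contains no subsequence $D,D',D,D'$ with $D\ne D'$.

Let the sequence have $l$ distinct members. If $D_j$ has already occurred before the $j$-th place, then $D_{j-1}$ cannot occur after that place. Thus every repeated occurrence immediately follows the last occurrence of some member other than $D_{2k}$. There are at most $l-1$ such places, so $2k\le l+(l-1)$. ∎

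We call $(\Omega,F,p)$ a *degenerate triple of order $m$ and index $n$* if $\lambda_n(\Omega)<\lambda_{n+1}(\Omega)$, $F\in E_n(\Omega)$, $p\in\partial\Omega$, and
$$\partial_s^jBF(p)=0\quad(0\le j<m),\qquad (B\Delta F)(p)\ne0, \tag{3.1}$$
where $s$ is arc length.

Let $\Phi$ be a smooth embedding of $\overline\Omega$, holomorphic in $\Omega$. For a function $G$ on $\Phi(\overline\Omega)$ we have
$$B(G\circ\Phi)=|\Phi'|^\sigma\,(BG)\circ\Phi,\qquad (\Delta G)\circ\Phi=|\Phi'|^{-2}\Delta(G\circ\Phi). \tag{3.2}$$
Hence both the signs of $BG$ and the conditions (3.1) can be checked after pulling back.

The next lemma creates a sign change and, at the same time, raises the order of degeneracy.

**Lemma 3.2.** *Let $(\Omega,F,p)$ be a degenerate triple of order $m\ge4$ and index $n$, and let $\varepsilon>0$. There exist a smooth embedding $\Phi$ of $\overline\Omega$, holomorphic in $\Omega$, and a function $G$ with the following properties.*

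1. *$(\Phi(\Omega),G,\Phi(p))$ is a degenerate triple of order $m+1$ and index $n$.*
2. *$\|\Phi-\mathrm{id}\|_{C^{m-2}(\overline\Omega)}+\|G\circ\Phi-F\|_{C^1(\overline\Omega)}<\varepsilon$.*
3. *The positively oriented boundary arc of length $\varepsilon$ starting at $p$ contains points $p^+$ and $p^-$, in this order, such that $\pm B(G\circ\Phi)(p^\pm)>0$.*

**Proof.** After a rotation and a translation we are in the setting of Section 2, with $p=0$. By (3.1), $\delta^{-m}BF(\delta\xi)\to a\xi^m$ locally in $C^\infty$, for some real $a$. Apply Lemma 2.2 with $r=0$. It gives
$$\delta^{-m}Bf_\delta(\delta\xi)\to T(\xi):=a\xi^m+\gamma\operatorname{Re}P(\xi),\qquad \gamma=2^{-\sigma}(B\Delta F)(0)\neq0 .$$

The elements of $\mathcal P$ are the functions $(\zeta+i)^{-3}Q\big((\zeta+i)^{-1}\big)$, where $Q$ is a polynomial. By Hermite interpolation, finitely many values and derivatives of $P$ at real points can be prescribed arbitrarily. Hence there is a family $P_t\in\mathcal P$, affine in $t=(t_0,\dots,t_m)\in\mathbb R^{m+1}$, for which
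$$T^{(j)}(0)=t_j\quad(0\le j\le m),\qquad T(1)=1,\qquad T(2)=-1 .$$

For $P=P_t$, let $J_\delta(t)\in\mathbb R^{m+1}$ consist of the derivatives of orders $0,\dots,m$ of $\delta^{-m}Bf_\delta(\delta\xi)$ at $\xi=0$. By Lemma 2.2, the map $J_\delta$ is continuous on the ball $|t|\le1$ and tends uniformly to the identity. For small $\delta$, the map $t\mapsto t-J_\delta(t)$ therefore sends this ball into itself. By Brouwer's theorem, $J_\delta(t)=0$ for some $t$ in the ball.

For this $t$, put $G=f_\delta\circ\Phi^{-1}$, and let $p^+$ and $p^-$ be the boundary points with $x=\delta$ and $x=2\delta$. If $\delta$ is small, all three assertions follow from (2.2), (3.2) and the uniform limits in Lemma 2.2. ∎

**Lemma 3.3.** *Let $(\Omega,F,p)$ be a degenerate triple of order $m\ge4$ and index $n$, and let $\varepsilon>0$. There exists a smooth embedding $\Psi$ of $\overline\Omega$, holomorphic in $\Omega$, such that*
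$$\|\Psi-\mathrm{id}\|_{C^{m-2}(\overline\Omega)}<\varepsilon,\qquad \lambda_n(\Psi(\Omega))<\lambda_{n+1}(\Psi(\Omega)).$$
*Moreover, there is $G\in E_n(\Psi(\Omega))$ for which $BG$ takes nonzero values of alternating sign along a sequence of boundary points tending monotonically to $\Psi(p)$. In particular, $G$ has infinitely many nodal domains.*

**Proof.** Decrease $\varepsilon$ so that every smooth map within $\varepsilon$ of the identity in $C^{m-2}$ is an embedding that preserves the gap $\lambda_n<\lambda_{n+1}$.

Put $\Psi_0=\mathrm{id}$ and $F_0=F$. Suppose that $(\Psi_k(\Omega),F_k,\Psi_k(p))$ is a degenerate triple of order $m+k$ and index $n$. Lemma 3.2 provides a map $\Phi_k$ and a function $F_{k+1}$, and we set $\Psi_{k+1}=\Phi_k\circ\Psi_k$. Write $f_k=F_k\circ\Psi_k$. The same lemma gives points $p^\pm_{k+1}\in\partial\Omega$ with $\pm Bf_{k+1}(p_{k+1}^\pm)>0$.

At this step $\Psi_k$ is a fixed smooth map. We can therefore choose the parameter in Lemma 3.2 so small that
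$$\|\Psi_{k+1}-\Psi_k\|_{C^{m+k-2}}<2^{-k-1}\varepsilon,\qquad \|f_{k+1}-f_k\|_{C^1}<2^{-k-1}\mu_k. \tag{3.3}$$
Here $\mu_k$ is the least of the numbers $1$ and $|Bf_j(p_j^\pm)|$, $1\le j\le k$. We also require $p^\pm_{k+1}$ to lie within arc length $2^{-k}$ of $p$ and, for $k\ge1$, between $p$ and $p_k^+$.

By (3.3), $\Psi_k$ converges in $C^\infty(\overline\Omega)$ to an embedding $\Psi$ with the stated estimate and gap. The functions $f_k$ converge in $C^1(\overline\Omega)$ to a function $f$. By (C1), $G=f\circ\Psi^{-1}$ belongs to $E_n(\Psi(\Omega))$.

For $j\ge1$, (3.3) gives $|Bf-Bf_j|\le\mu_j/2$. Hence $\pm Bf(p_j^\pm)>0$ for all $j$, and the sign of $Bf$ alternates along $p_1^-,p_1^+,p_2^-,p_2^+,\dots$ It remains to apply (3.2) and Lemma 3.1. ∎

## 4. Proofs of Theorems 1.1–1.3

**Proof of Theorem 1.1.** We construct a degenerate triple of order $4$ and index $2$ whose domain is convex with positive curvature. The construction passes from a sector to two perturbed sectors, and then to a family of smooth domains between them.

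Consider the sector
$$S=\{z=Re^{i\theta}:\ 0<R<1,\ |\theta|<\pi/(2L)\},$$
where $L$ is a large integer. Its eigenfunctions are found by separation of variables. Let $j_{\mu,l}$ denote the $l$-th positive zero of the Bessel function $J_\mu$.

The Dirichlet eigenvalues are $j_{kL,l}^2$ with $k,l\ge1$. Since $j_{\mu,1}>\mu$ and $j_{L,3}/L\to1$, the first three correspond to $k=1$ when $L$ is large. In the Neumann case the radial eigenvalues do not depend on $L$, while the others are at least $L^2$. Hence the first three eigenfunctions are radial when $L$ is large.

Fix such an $L$. In both cases $\lambda_1<\lambda_2<\lambda_3$, the functions $u_1$ and $u_2$ are even in $\theta$, and on the circular arc
$$Bu_j=b_j(\cos L\theta)^\sigma,\qquad j=1,2.$$
Here $b_j\ne0$, because a Bessel function and its derivative have no common positive zero. Thus $F=u_2-(b_2/b_1)u_1$ satisfies
$$BF=0\ \text{ on the arc},\qquad (B\Delta F)(1)=-(\lambda_2-\lambda_1)b_2\neq0. \tag{4.1}$$

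Let $\mathcal K$ be the class of convex domains $K$ that are symmetric about the real axis, are close to $S$ in the Hausdorff metric, and have boundary smooth and $C^4$-close to $\partial S$ in a small fixed neighbourhood of the point $1$. Let $p_K$ be the boundary point of $K$ on the real axis near $1$. By (C2), we can fix the required closeness so that every $K\in\mathcal K$ has the following properties:

- $\lambda_2(K)$ is simple;
- the eigenfunction $u_2$, with its sign chosen by closeness to that of $S$, is even;
- $Bu_2(p_K)\ne0$.

Evenness holds because a simple eigenfunction is either even or odd, and this one is close to an even function. Since $Bu_1>0$ near $p_K$, we may define
$$I(K)=\partial_s^2\Big(\frac{Bu_2}{Bu_1}\Big)(p_K).$$

We show that $I$ takes both signs on $\mathcal K$. At the point $1\in\partial S$, the local coordinate of Section 2 is $i(1-z)$. Take $m=8$ and $P_\pm(\zeta)=\pm(\zeta+i)^{-4}$. In the original coordinate, the term $\psi$ of (2.1) becomes
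$$\chi_\pm(z)=i\,\delta^{7}P_\pm'\big(i(1-z)/\delta\big).$$
Define
$$\Phi_\pm(z)=z+\sum_{\omega^{2L}=1}\omega\,\chi_\pm(z/\omega).$$
The terms with $\omega\ne1$ have their poles at a distance from $\overline S$ bounded below independently of $\delta$. They are $O(\delta^{12})$ in a fixed neighbourhood of $\overline S$. So $\Phi_\pm$ has the form (2.1) on $S$.

On the closed unit disc, $\Phi_\pm\to\mathrm{id}$ in $C^6$. The image of the disc is therefore convex for small $\delta$. The maps $\Phi_\pm$ commute with complex conjugation and with the rotation through $\pi/L$. Hence they commute with the reflections in the straight sides of $S$. It follows that $S_\pm=\Phi_\pm(S)$ is the intersection of the image of the disc with the angle $|\theta|<\pi/(2L)$. In particular, $S_\pm$ is convex and belongs to $\mathcal K$ for small $\delta$.

Apply Lemma 2.2 to $F$ with $n=2$. It gives $f_\delta=\alpha\tilde u_2+\beta\tilde u_1$, where $\alpha\to1$. The same lemma with $n=1$ shows that $B\tilde u_1(\delta\xi)\to b_1$ locally in $C^\infty$. By (2.7) and (4.1),
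$$\delta^{-8}\Big(\alpha\,\frac{B\tilde u_2}{B\tilde u_1}(\delta\xi)+\beta\Big)\to-2^{-\sigma}(\lambda_2-\lambda_1)\frac{b_2}{b_1}\operatorname{Re}P_\pm(\xi)$$
locally in $C^\infty$. By (3.2), the quotient on the left is the pull-back of the corresponding quotient for $S_\pm$. It is even, so the sign of its second derivative at the origin does not depend on the parametrization. Since $P_\pm''(0)=\mp20$, we conclude that
$$I(S_+)\,I(S_-)<0\qquad\text{for small }\delta. \tag{4.2}$$

We now remove the corners. Let $h_\pm$ be the support functions of $S_\pm$, regarded as functions of the angle of the outward normal. Let $\phi_\tau$ be a smooth, even, nonnegative approximate identity on the circle, supported in $[-\tau,\tau]$. For $0\le t\le1$ put
$$h_{t,\tau}=\big(th_++(1-t)h_-\big)*\phi_\tau+\tau .$$
By convexity, $h_\pm+h_\pm''$ are nonnegative measures. Hence $h_{t,\tau}+h_{t,\tau}''\ge\tau$, and $h_{t,\tau}$ is the support function of a smooth symmetric convex domain $K_{t,\tau}$ with positive curvature.

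As $\delta,\tau\to0$, the function $h_{t,\tau}$ tends uniformly to the support function of $S$. On a fixed interval around the angle $0$ it tends to $1$ in $C^5$. Both limits are uniform in $t$. Thus $K_{t,\tau}\in\mathcal K$ for all $t$, if $\delta$ and $\tau$ are small.

Fix such a $\delta$ satisfying (4.2). As $\tau\to0$, the domains $K_{1,\tau}$ and $K_{0,\tau}$ tend to $S_+$ and $S_-$, and their boundaries converge in $C^\infty$ near $p_{S_\pm}$. By (C2) and (4.2), $I(K_{1,\tau})\,I(K_{0,\tau})<0$ for small $\tau$. The function $t\mapsto I(K_{t,\tau})$ is continuous, so $I(K)=0$ for some $K=K_{t,\tau}$.

For this domain put $c_0=Bu_2(p_K)/Bu_1(p_K)$ and $F_K=u_2-c_0u_1$. The quotient $Bu_2/Bu_1$ is an even function of the arc length $s$ measured from $p_K$, and its second derivative vanishes at $s=0$. Therefore
$$BF_K=O(s^4),\qquad (B\Delta F_K)(p_K)=-\big(\lambda_2(K)-\lambda_1(K)\big)Bu_2(p_K)\neq0 .$$
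So $(K,F_K,p_K)$ is a degenerate triple of order $4$ and index $2$.

Apply Lemma 3.3 to this triple. The map $\Psi$ is arbitrarily close to the identity in $C^2$, so we may assume that $\Omega=\Psi(K)$ is convex with positive curvature. Its second eigenvalue is simple. The function $G\in E_2(\Omega)$ has infinitely many nodal domains. It changes sign, so it is a multiple of $u_2-cu_1$ for some $c$. This proves the first assertion.

For the second, approximate the support function of $\Omega$ in $C^\infty$ by trigonometric polynomials. The resulting domains have analytic boundaries of positive curvature. By (C1), any fixed finite number of sign changes of $BG$ persists in a sufficiently close approximation. Lemma 3.1 then gives $N_2\ge M$. ∎

**Proof of Theorem 1.2.** Put $m=\max(4,k+2)$ and fix $p\in\partial\Omega$. By Lemma 3.3, it suffices to find a finite linear combination $F$ of eigenfunctions satisfying (3.1). Indeed, such an $F$ lies in $E_n(\Omega)$ for some $n$ with $\lambda_n<\lambda_{n+1}$.

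Suppose that no such $F$ exists. By linear algebra, there are then constants $c_0,\dots,c_{m-1}$ such that
$$(B\Delta H)(p)=\sum_{j<m}c_j\,\partial_s^jBH(p) \tag{4.3}$$
for every finite combination $H$ of eigenfunctions. Now let $H\in C^\infty(\overline\Omega)$, and suppose that $\Delta^jH$ satisfies the boundary condition for every $j\ge0$. Then $H$ lies in the domain of every power of the Laplacian, so its eigenfunction expansion converges in $C^\infty(\overline\Omega)$. Hence (4.3) holds for $H$ as well.

We construct such an $H$ for which (4.3) fails. Let $d$ be the distance to the boundary, and prescribe the Taylor series $H\sim\sum_la_l(s)d^{\,l}$. In the coordinates $(s,d)$, the Laplacian equals $\partial_d^2$ plus terms containing at most one derivative in $d$. The boundary condition for $\Delta^jH$ therefore expresses $a_{2j+1-\sigma}$ linearly in terms of the preceding coefficients and their derivatives. The coefficients $a_{2j+\sigma}$ remain free.

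Take $a_{2+\sigma}=1$ and set the other free coefficients equal to zero. Then $a_l=0$ for $l<2+\sigma$. Borel's lemma gives a function $H\in C^\infty(\overline\Omega)$ with this Taylor series. It satisfies $BH\equiv0$ and $B\Delta H\equiv(2+\sigma)!$, which contradicts (4.3).

For a disc, under either boundary condition, $u_1$ and $u_6$ are radial and $\lambda_6<\lambda_7$. The traces $Bu_1$ and $Bu_6$ are nonzero constants. The function $F=u_6-(Bu_6/Bu_1)u_1$ has $BF\equiv0$ and $B\Delta F=-(\lambda_6-\lambda_1)Bu_6\ne0$. It therefore gives a degenerate triple of index $6$ and of every order. ∎

**Proof of Theorem 1.3.** For $l\in\mathbb N$, let $O_l$ be the set of $\iota\in\mathcal E(\Omega)$ for which there is an index $n\ge l$ such that:

- $\lambda_n(\iota(\Omega))<\lambda_{n+1}(\iota(\Omega))$;
- for some $F\in E_n(\iota(\Omega))$, the trace $BF$ takes nonzero values of alternating sign at $2A_n$ points lying in order on one boundary component.

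By (C1), the set $O_l$ is open.

It is also dense. Given $\iota$, apply the proof of Theorem 1.2 to $\iota(\Omega)$. This gives an embedding $\Psi\circ\iota$ in any prescribed neighbourhood of $\iota$, together with a finite combination whose trace has infinitely many sign changes. This combination belongs to $E_n$ for all large $n$, and $\lambda_n<\lambda_{n+1}$ for infinitely many $n$. Hence $\Psi\circ\iota\in O_l$.

The set $\bigcap_lO_l$ is therefore residual. By Lemma 3.1, each of its elements satisfies $N_n(\iota(\Omega))\ge A_n+1$ for infinitely many $n$. ∎
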